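\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=32mm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Constructing Interval Exchanges\\ with Prescribed Dirichlet Constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be an exchange of $d$ intervals of $[0,1)$, and let $\eps_n(T)$ be the length of the shortest interval exchanged by $T^n$. We prove that for every irreducible permutation on $d\ge3$ letters, the values of $\limsup_n n\eps_n(T)$ fill exactly the interval $[0,\frac1{d-1}]$. This determines the Dirichlet spectrum of interval exchanges, a problem which Boshernitzan and Delecroix pointed out to be open from $d=4$ on. We also prove that the Dirichlet spectrum of an $\SL$-orbit closure of translation surfaces is an interval unless the orbit closure is a Teichm\"uller curve, and that the directions on one Baire generic surface already realise the whole interval.
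\end{abstract}

\section{Introduction}

Terms and symbols are printed in bold where they are defined. Let $d\ge2$, and let $\pi$ be a permutation of $\{1,\dots,d\}$ which is \textbf{irreducible}, meaning that it preserves no set $\{1,\dots,k\}$ with $k<d$. For $\lambda\in\R_{>0}^d$ put $\boldsymbol{\beta_j}:=\lambda_1+\dots+\lambda_j$ and $\boldsymbol{|\lambda|}:=\beta_d$. The \textbf{interval exchange} $T=T_{\pi,\lambda}$ cuts $[0,|\lambda|)$ at $\beta_1,\dots,\beta_{d-1}$ into half-open intervals $E_1,\dots,E_d$, and translates them so that $E_j$ comes in place $\pi(j)$.

The \textbf{$\boldsymbol n$th cut points} of $T$ are the entries of the list
$$0,\qquad |\lambda|,\qquad T^{-k}\beta_j\quad(0\le k<n,\ 1\le j<d).$$
Let $\boldsymbol{\eps_n(T)}$ be the smallest distance between two entries, divided by $|\lambda|$. It is $0$ if two entries coincide. We say that $T$ satisfies \textbf{the Keane condition} if $\eps_n(T)>0$ for all $n$. The cut points then bound $n(d-1)+1$ intervals, on each of which $T^n$ is a translation. The pigeonhole principle gives a version of Dirichlet's theorem:
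\begin{equation}\label{pigeon}
n\,\eps_n(T)<\frac1{d-1}\qquad\text{for all }n\ge1.
\end{equation}
Define \textbf{the Dirichlet constant of $\boldsymbol T$} and \textbf{the Dirichlet spectrum of $\boldsymbol\pi$} by
$$\boldsymbol{\dir(T)}:=\limsup_{n\to\infty}n\,\eps_n(T),\qquad
\boldsymbol{\mathbb D_\pi}:=\{\,\dir(T_{\pi,\lambda})\mid T_{\pi,\lambda}\text{ satisfies the Keane condition}\,\}.$$
This constant appears in Boshernitzan's criterion \cite{Bo,Ve2}: if $\dir(T)>0$ then $T$ is uniquely ergodic. The papers \cite{Fe,BD} work with its reciprocal.

For $d=2$ the map $T$ is a rotation and $\mathbb D_\pi$ is the classical Dirichlet spectrum, which has both isolated points and an interval (see \cite{AS}). For exchanges of three intervals, Ferenczi showed in \cite[Theorem 4.14]{Fe} that the spectrum is an interval. In \cite[\S1.3]{BD}, Boshernitzan and Delecroix compared this with the theorem of Akhunzhanov and Shatskov \cite{AS} that the Euclidean Dirichlet spectrum of vectors in $\R^2$ is an interval. They noted that the next two cases, vectors in $\R^3$ and exchanges of four intervals, were entirely open.

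The problem for vectors has since been solved. After work including \cite{Sch} and \cite{Ag}, Agin and Weiss showed in \cite{AW} that the spectrum is a full interval for all norms and all matrices of size other than $1\times1$. We are not aware of any progress on the problem for interval exchanges. Our first theorem solves it for all $d\ge 3$ and all irreducible permutations.

\begin{Theorem}\label{thm1}
Let $d\ge3$, let $\pi$ be irreducible, and let $W$ be a non-empty open subset of the simplex $\{\lambda\in\R_{>0}^d\mid|\lambda|=1\}$. Each of the following requirements is met by continuum many $\lambda\in W$ for which $T=T_{\pi,\lambda}$ satisfies the Keane condition.
\begin{enumerate}[(A)]
\item \underline{value:} $\dir(T)=c$, for any given $c\in[0,\frac1{d-1}]$.
\item \underline{peaks:} for any given non-empty open intervals $I_0,I_1,\dots\subset(0,\frac1{d-1})$, there are $n_0<n_1<\cdots$ with $\max_{n_k\le n\le n_{k+1}}n\eps_n(T)\in I_k$ for all $k$.
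\item \underline{rate:} $\limsup_n\eps_n(T)/\varphi(n)=c$, for any given $c\in[0,\infty]$ and any given $\varphi:\N\to(0,\infty)$ with $n\varphi(n)\to0$.
\end{enumerate}
In particular,
$$\mathbb D_\pi=\Big[0,\frac1{d-1}\Big].$$
\end{Theorem}

In the normalisation of \cite{BD}, the spectrum of exchanges of $d\ge3$ intervals is therefore $[d-1,\infty]$.

\medskip
We turn to translation surfaces; see \cite{MT} for background. Let $S$ be a closed oriented surface, and let $\Sigma\subset S$ be a non-empty finite set consisting of the singularities and possibly some marked points. A \textbf{saddle connection} is a straight segment which meets $\Sigma$ exactly at its endpoints. In period coordinates a translation surface is a pair $q=(x,y)$ of classes in $H^1(S,\Sigma;\R)$, its horizontal and vertical periods. Its area is the cup product $\langle x,y\rangle$. We work with surfaces of area one, and put
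$$\boldsymbol{g_t}:=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
\boldsymbol{u_s}:=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\boldsymbol{r_\theta}:=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.$$
Let $\boldsymbol{\sys(q)}$ be the minimum of $\max(|x(\gamma)|,|y(\gamma)|)$ over all saddle connections $\gamma$ on $q$.

By Eskin, Mirzakhani and Mohammadi \cite{EM,EMM}, an $\SL$-orbit closure $\M$ is locally a finite union of sets $\{(x,y)\in V\times V\mid\langle x,y\rangle=1\}$, where the $V$ are real subspaces of $H^1(S,\Sigma;\R)$ of one common dimension $\boldsymbol{\dim\M}\ge2$. Dimension $2$ means that $\M$ is a closed orbit, that is, a \textbf{Teichm\"uller curve}. Fixing $y$ and letting $x$ vary gives an \textbf{unstable leaf} of $\M$. At self-intersections and orbifold points we work on each local branch separately.

A \textbf{height function} is a continuous $f:\M\to(0,\infty)$ such that $\{f\ge\eps\}$ is compact for each $\eps>0$. An example is the length of the shortest saddle connection, measured in any norm on $\R^2$. Define
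$$\boldsymbol{\dir_f(q)}:=\limsup_{t\to\infty}f(g_tq),\qquad
\boldsymbol{\mathbb D_f(\M)}:=\{\dir_f(q)\mid q\in\M\}.$$
The value $0$ corresponds to divergent geodesics, which have been studied by many authors. Weiss \cite{We} constructed them by adapting an argument of Khintchine \cite{Kh}. Cheung \cite{Ch} constructed slowly divergent ones on covers of the torus, and Wei \cite{Wei} recently did so on almost every surface in $\mathcal H(1,1)$. For Lagrange spectra, which are defined by the lower limit, see Hubert, Marchese and Ulcigrai \cite{HMU}. We determine all values of the upper limit.

\begin{Theorem}\label{thm2}
Let $\M$ be an orbit closure, let $f$ be a height function on $\M$, and let $b=\max f$. If $\dim\M\ge3$ then $\mathbb D_f(\M)=[0,b]$, and the following hold.
\begin{enumerate}[(A)]
\item \underline{one surface:} there is a residual set of $q\in\M$ such that for every $c\in[0,b]$, every arc of directions contains continuum many $\theta$ for which $r_\theta q$ has no vertical saddle connection and $\dir_f(r_\theta q)=c$.
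\item \underline{every leaf:} for every $c\in[0,b]$, every non-empty open subset of an unstable leaf contains continuum many $q$ with no vertical saddle connection and $\dir_f(q)=c$.
\item \underline{rate:} let $\psi$ be positive and continuous with $\psi(t)\to0$ and $e^t\psi(t)\to\infty$, and let $c\in[0,\infty]$. Then every non-empty open subset of an unstable leaf contains continuum many $q$ with no vertical saddle connection and $\limsup_{t\to\infty}\sys(g_tq)/\psi(t)=c$.
\end{enumerate}
If $\dim\M=2$, then $\mathbb D_f(\M)$ contains $0$ and $b$, but misses an interval $(0,c_0)$.
\end{Theorem}

\begin{Corollary}
$\mathbb D_f(\M)$ is an interval if and only if $\M$ is not a Teichm\"uller curve.\qed
\end{Corollary}

\begin{Corollary}
Let $\C$ be a connected component of a stratum of genus $g$ with $2g+|\Sigma|\ge4$, and let $f$ be the Euclidean length of the shortest saddle connection. Then
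$$\mathbb D_f(\C)=\Big[\,0,\ \big(\tfrac{\sqrt3}2\,(2g-2+|\Sigma|)\big)^{-1/2}\,\Big].$$
\end{Corollary}
\begin{proof}
The component $\C$ is an orbit closure of dimension $2g+|\Sigma|-1\ge3$. The right endpoint equals $\max_\C f$ by Boissy and Geninska \cite[Theorem 3.3]{BG}.
\end{proof}

\begin{Remark}
The condition $e^t\psi(t)\to\infty$ in Theorem \ref{thm2}(C) is necessary for finite $c$. Indeed, $e^t\sys(g_tq)=\min_\gamma\max(e^{2t}|x(\gamma)|,|y(\gamma)|)$ tends to infinity whenever $q$ has no vertical saddle connection.
\end{Remark}

\begin{Remark}
We do not know whether Theorem \ref{thm2}(A) holds for almost every $q$, or for every $q$ whose orbit is dense in $\M$.
\end{Remark}

\begin{Remark}
The nested construction below, including its use of the intermediate value theorem, is taken from \cite[Theorem 5]{AW}, which builds on \cite{Kh,We}. Prescribing an interval at each step follows \cite{AS,Ag}. In \cite{AW} one moves along rational affine subspaces, on which all trajectories diverge. Their analogue here is the set on which a given saddle connection is vertical. This is only a small piece of a hyperplane, because a saddle connection breaks when a singularity crosses it. The new ingredients are Lemmas \ref{signs} and \ref{path}, which assemble such pieces into paths, and the argument of Section \ref{sec5}, which confines the construction to a single surface.
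\end{Remark}

\section{Reducing Theorems 1 and 2 to Theorem 3}

Fix a triangulation of some translation surface by saddle connections. Let $\boldsymbol{\T}$ be the set of pairs $(x,y)$ of classes in $H^1(S,\Sigma;\R)$ for which each triangle, drawn with side vectors $(x(e),y(e))$, is non-degenerate and positively oriented. This set is open and $\SL$-invariant, and gluing the triangles turns each $q\in\T$ into a translation structure on $(S,\Sigma)$.

Let $V\subset H^1(S,\Sigma;\R)$ be a subspace with $\dim V\ge3$, and let $Y$ be either $V$ or a single point of $V$. A \textbf{domain} is a non-empty relatively open subset of
$$\T\cap\{(x,y)\in V\times Y\mid\langle x,y\rangle=1\}.$$
An orbit closure of dimension at least $3$ is covered by countably many domains with $Y=V$. Its unstable leaves are covered by domains in which $Y$ is a point.

\begin{Theorem}\label{thm3}
Let $\U$ be a domain, let $\mathbb T$ be $\N$ or $[0,\infty)$, and let $b\in(0,\infty]$. Let $F:\U\times\mathbb T\to[0,\infty)$ be continuous, and assume:
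\begin{enumerate}[(F1)]
\item for every compact $K\subset\U$ and every $L>0$, we have $F(q,t)\to0$ as $t\to\infty$, uniformly over those $q\in K$ which have a vertical saddle connection of length at most $L$;
\item the set of $q$ with $\limsup_{t\to\infty}F(q,t)\ge b$ is dense in $\U$.
\end{enumerate}
Then there is a residual set $\mathcal R\subset\U$ with the following property. Let $q\in\mathcal R$, let $J$ be a non-empty open interval with $u_sq\in\U$ for all $s\in J$, and let $I_0,I_1,\dots\subset(0,b)$ be non-empty open intervals. Then for continuum many $s\in J$, the surface $u_sq$ has no vertical saddle connection and there are integers $t_0<t_1<\cdots$ with
\begin{equation}\label{peaks}
\max_{t_k\le t\le t_{k+1}}F(u_sq,t)\in I_k\qquad\text{for all }k\ge0.
\end{equation}
\end{Theorem}

If the endpoints of $I_k$ tend to a given $c\in[0,b]$, then (\ref{peaks}) implies $\limsup_tF(u_sq,t)=c$. To verify (F2) we use three known results.
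\begin{enumerate}[(i)]
\item Each orbit closure $\M$ is the support of an ergodic $\SL$-invariant probability measure $\nu_\M$, which is of Lebesgue class in period coordinates. In particular, an orbit closure properly contained in $\M$ has smaller dimension. A stratum contains only countably many orbit closures (\cite{EM}, \cite[Theorem 2.1 and Proposition 2.16]{EMM}).
\item If $q$ has orbit closure $\M$, then for almost every $\theta$ the trajectory $(g_tr_\theta q)_{t\ge0}$ equidistributes with respect to $\nu_\M$ (Chaika and Eskin \cite[Theorem 1.1]{CE}).
\item If $q$ has no vertical saddle connection, then every infinite vertical half-leaf is dense (see \cite{MT}). If moreover $(g_tq)_{t\ge0}$ does not diverge, then the vertical flow is uniquely ergodic (Masur \cite{Ma2}).
\end{enumerate}

Let $\boldsymbol{\omega(q)}$ be the set of limit points of $g_tq$ as $t\to\infty$. For a height function $f$, the number $\dir_f(q)$ is the maximum of $f$ on $\omega(q)$, or $0$ if $\omega(q)$ is empty. For $|\theta|<\pi/2$ we have
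$$g_tr_\theta=\begin{pmatrix}\cos\theta&0\\-e^{-2t}\sin\theta&1/\cos\theta\end{pmatrix}g_tu_{\tan\theta}.$$
The first factor tends to $g_{\log\cos\theta}$, and limit sets are invariant under $(g_t)$. Hence
\begin{equation}\label{rot}
\omega(r_\theta q)=\omega(u_{\tan\theta}\,q).
\end{equation}
The first factor also preserves the vertical direction. So $r_\theta q$ has a vertical saddle connection if and only if $u_{\tan\theta}\,q$ has one.

\begin{Lemma}\label{dense}
The surfaces $q$ with $\omega(q)=\M$ are dense in every unstable leaf of $\M$.
\end{Lemma}
\begin{proof}
Locally the leaf is an open subset of the affine hyperplane $\{x\in V\mid\langle x,y\rangle=1\}$, which spans $V$. By (i), the surfaces in it whose orbit closure is not $\M$ lie in countably many proper linear subspaces of $V$, so they form a null set. For any other $q$, (ii) and (\ref{rot}) give $\omega(u_sq)=\M$ for almost every $s$. The surfaces $u_sq=(x+sy,y)$ lie in the same leaf.
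\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} assuming Theorem \ref{thm3}]
Let $\dim\M\ge3$, and put $F(q,t)=f(g_tq)$ on a domain in $\M$ of either kind. If $q$ has a vertical saddle connection of length at most $L$, then $\sys(g_tq)\le Le^{-t}$. Since $\sys$ has a positive minimum on each compact set $\{f\ge\eps\}$, we get (F1). Lemma \ref{dense} gives (F2). Theorem \ref{thm3}, applied to domains in unstable leaves, now gives (B), and with it $\mathbb D_f(\M)=[0,b]$. The same argument with $F(q,t)=\sys(g_tq)/\psi(t)$ and with $\infty$ in place of $b$ gives (C).

For (A), cover $\M$ by countably many domains and remove from each the complement of its set $\mathcal R$. What remains is a residual set $\mathcal R'\subset\M$. The set of $q$ such that $u_aq$ and $u_ar_\pi q$ lie in $\mathcal R'$ for all rational $a$ is also residual. For such $q$ we may apply Theorem \ref{thm3} at any of these surfaces, with arbitrarily short $J$ around $0$. By (\ref{rot}) this gives (A).

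Now let $\dim\M=2$, so that $\M$ is the quotient of $\SL$ by a lattice. On a hyperbolic surface of finite area there is a compact set which every non-divergent geodesic ray visits at arbitrarily large times. Let $K\subset\M$ be its preimage. Then $\dir_f(q)$ is either $0$ or at least $c_0:=\min_Kf>0$. Surfaces with a vertical saddle connection give the value $0$, and Lemma \ref{dense} gives the value $b$.
\end{proof}

To deduce Theorem \ref{thm1} we use Masur's suspension \cite{Ma1}. Put $y_j:=\pi(j)-j$ and $\zeta_j:=(\lambda_j,y_j)$. Starting at the origin, draw one broken line with sides $\zeta_1,\dots,\zeta_d$ and another with sides $\zeta_{\pi^{-1}(1)},\dots,\zeta_{\pi^{-1}(d)}$. Both end at $(|\lambda|,0)$. By irreducibility, the inner vertices of the first lie strictly above the segment $\boldsymbol\Delta:=[0,|\lambda|]\times\{0\}$, and those of the second lie strictly below it. Gluing sides with the same label gives a translation surface $\boldsymbol{q_\lambda}$, with $\Sigma$ the image of the vertices.

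The sides form a basis of $H_1(S,\Sigma;\Z)$, and in this basis $q_\lambda=(\lambda,y)$. So the surfaces $q_\lambda$ of area one form an open subset of an unstable leaf in a component $\boldsymbol\C$ of a stratum, with $\dim\C=d$. The map $\lambda\mapsto\lambda/|\lambda|$ identifies this open set with the simplex.

The first return map of the upward flow to $\Delta$ is $T$. The return time is a positive integer on each $E_j$, and its integral over $\Delta$ is the area. The downward separatrices are exactly the $d-1$ leaves which start at the upper inner vertices. The $j$th one crosses $\Delta$ at $\beta_j,T^{-1}\beta_j,\dots$. It ends at a lower vertex precisely when one of these crossings, say $T^{-k}\beta_j$, is the left endpoint of an interval $T(E_i)$, and then $T^{-k-1}\beta_j\in\{0,\beta_1,\dots,\beta_{d-1}\}$. This has two consequences:
\begin{enumerate}[(S1)]
\item if $q_\lambda$ has a vertical saddle connection of length at most $L$, then $\eps_n(T)=0$ for $n\ge L+2$;
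\item if $q_\lambda$ has no vertical saddle connection, then the cut points are distinct, since the separatrices are infinite, embedded and disjoint.
\end{enumerate}

\begin{Lemma}\label{cont}
For each $n$, the function $\lambda\mapsto\eps_n(T_{\pi,\lambda})$ is continuous.
\end{Lemma}
\begin{proof}
Record which interval $E_i$ contains each of the points $T^{-k}\beta_j$ with $1\le k<n$, and call this the itinerary. Once the itinerary is fixed, each cut point is a fixed linear function of $\lambda$. If $\eps_n>0$ at $\lambda$, each of these points is interior to its interval. By induction on $k$ the itinerary is then constant near $\lambda$, so $\eps_n$ is continuous at $\lambda$.

Next let $\lambda^{(m)}\to\lambda$ with $\eps_n\ge\eta>0$ at each $\lambda^{(m)}$. We may assume that all $\lambda^{(m)}$ have the same itinerary. The corresponding linear functions, evaluated at $\lambda$, give points at mutual distances at least $\eta|\lambda|$. In particular those with $k\ge1$ are interior to the recorded intervals, so these points are the cut points for $\lambda$. Hence $\eps_n\ge\eta$ at $\lambda$. This proves continuity at the zeros of $\eps_n$.
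\end{proof}

\begin{Lemma}\label{square}
There is $q\in\C$ with $\sys(q)\ge(d-1)^{-1/2}$.
\end{Lemma}
\begin{proof}
The Rauzy class of $\pi$ contains a permutation with $1\mapsto d$ and $d\mapsto1$ \cite{Ra}, and suspensions of permutations in one Rauzy class lie in one component \cite{Ve1}. So we may assume $\pi(1)=d$ and $\pi(d)=1$. Take $\lambda=(1,\dots,1)$. Deform $y$ linearly to $(1,0,\dots,0,-1)$, and then linearly to $(1,0,\dots,0,0)$. The polygon stays simple throughout, so after normalising the area we stay in $\C$. The final polygon is the parallelogram with vertices $(0,0),(d-1,0),(d,1),(1,1)$. Its area is $d-1$ and all its periods lie in $\Z^2$. Rescale it to area one.
\end{proof}

The next lemma uses the usual comparison between gaps and saddle connections (compare \cite{HMU}).

\begin{Lemma}\label{generic}
If $q_\lambda$ has area one and $\omega(q_\lambda)=\C$, then $\dir(T)=\frac1{d-1}$.
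\end{Lemma}
\begin{proof}
Fix $0<a<(d-1)^{-1/2}$ and $0<\eta<1$. By Lemma \ref{square} there are arbitrarily large $t$ with $\sys(g_tq_\lambda)>a$. For such $t$ put $H=ae^t$ and $n=\lfloor(1-\eta)H|\lambda|\rfloor$.

The trajectory does not diverge, so $q_\lambda$ has no vertical saddle connection, and by (iii) $T$ is minimal and uniquely ergodic. The Birkhoff averages of the return time therefore converge uniformly to its mean $1/|\lambda|$. For $w\in\Delta$ let $\sigma(w)\in[0,\infty]$ be the time at which the upward leaf from $w$ first meets $\Sigma$, with $\sigma=0$ at the endpoints of $\Delta$. Then $\sigma\le(1+o(1))\,n/|\lambda|$ at all $n$th cut points. So for large $t$ these points belong to the finite set $\{\sigma\le H\}$.

Let $w<w'$ be consecutive points of this set. Flowing $(w,w')$ upward for time $H$ gives an immersed strip which misses $\Sigma$. Its left and right sides contain points of $\Sigma$ at heights $\sigma(w)$ and $\sigma(w')$. The segment joining these two points is a saddle connection $\gamma$ with $|x(\gamma)|=w'-w$ and $|y(\gamma)|\le ae^t$. Since $\sys(g_tq_\lambda)>a$, we get $w'-w>ae^{-t}$.

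By (S2) it follows that $\eps_n(T)>ae^{-t}/|\lambda|$, and so $n\eps_n(T)\ge(1-\eta)a^2-o(1)$. Let $\eta\to0$ and $a\to(d-1)^{-1/2}$, and use (\ref{pigeon}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} assuming Theorem \ref{thm3}]
Choose a domain $\U$ consisting of surfaces $q_\lambda$ with $\lambda/|\lambda|\in W$, and put $F(q_\lambda,n)=n\eps_n(T_{\pi,\lambda})$ and $b=\frac1{d-1}$. The function $F$ is continuous by Lemma \ref{cont}. It satisfies (F1) by (S1), and (F2) by Lemmas \ref{dense} and \ref{generic}.

We have $u_sq_\lambda=q_{\lambda+sy}$ and $|\lambda+sy|=|\lambda|$, so different $s$ give different points of $W$. Theorem \ref{thm3} and (S2) now give (A) and (B). For (C), use $F(q_\lambda,n)=\eps_n(T_{\pi,\lambda})/\varphi(n)$ and $b=\infty$. Finally, (A) and (\ref{pigeon}) determine $\mathbb D_\pi$.
\end{proof}

\section{Proving Theorem 3 -- saddle connections under deformation}

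We say that a class $h\in H_1(S,\Sigma;\Z)$ \textbf{is a saddle connection on $\boldsymbol q$} if it is represented by one. Vertical saddle connections are always oriented upward, so that $x(h)=0<y(h)$. We say that $v\in H^1(S,\Sigma;\R)$ is \textbf{balanced at} $q=(x,y)$ if
$$\langle v,x\rangle=\langle v,y\rangle=0.$$
This condition does not change if $q$ is replaced by $u_sq$.

\begin{Lemma}\label{split}
Let $h\in H_1(S,\Sigma;\Z)$.
\begin{enumerate}[(a)]
\item The set of $q\in\T$ on which $h$ is a saddle connection is open and invariant under all $u_s$.
\item If $q=(x,y)\in\T$ lies in the closure of this set and $x(h)=0<y(h)$, then $h$ is a sum of vertical saddle connections on $q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Every saddle connection is an edge of a triangulation by saddle connections, and a triangulation survives small changes of the periods. The map $u_s$ acts affinely, so it preserves saddle connections.

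(b) Let $q_m\to q$, with $h$ a saddle connection on each $q_m$. The map from $q_m$ to $q$ which is affine on each triangle is $(1+o(1))$-Lipschitz. So $h$ is represented on $q$ by a path of length at most $y(h)+o(1)$ with endpoints in $\Sigma$. Pulling it tight, we may take this path to be a chain of saddle connections. There are finitely many chains of bounded length, so some chain representing $h$ has length at most $y(h)$. Its holonomy vectors add up to $(0,y(h))$. By the equality case of the triangle inequality, they all point vertically upward.
\end{proof}

\begin{Lemma}\label{signs}
Let $q\in\T$ have area one, and let $v\ne0$ be balanced at $q$. Then there is a dense set of $s\in\R$ for which $u_sq$ has a vertical saddle connection $h$ with $v(h)<0$.
\end{Lemma}
\begin{proof}
Only countably many of the surfaces $u_sq$ have a vertical saddle connection. So it is enough to assume that $q$ has none, and to find for each $\eta\in(0,1)$ a saddle connection $h$ with
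$$|x(h)|<\eta\,y(h)\qquad\text{and}\qquad v(h)<0.$$
Indeed, such an $h$ is vertical on $u_sq$ for some $|s|<\eta$.

We use the Delaunay decomposition of $g_tq$; see \cite[\S4]{MS} and \cite{BS}. It is a cell decomposition of $S$ with vertex set $\Sigma$, whose edges are saddle connections. Each cell is a convex polygon inscribed in the boundary of an immersed open Euclidean disc which misses $\Sigma$.

\smallskip
\noindent\underline{Step 1:} \emph{for large $t$, every edge $e$ satisfies $|x(e)|<\eta|y(e)|$.} Here $x,y$ are the periods of $q$. Put $\kappa=\eta\,\sys(q)$. An edge which violates the inequality has $|x(e)|\ge\kappa$. It is then a chord, on $g_tq$, of a disc as above with diameter at least $\kappa e^t$. This disc contains a square of side $\kappa e^t/2$ with horizontal and vertical sides. On $q$ the square becomes an immersed open rectangle which misses $\Sigma$, of width $\kappa/2$ and height $\kappa e^{2t}/2$.

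By (iii), some downward separatrix on $q$ has an initial segment, of length $L$ say, which meets every open ball of radius $\kappa/4$. Apply this to the disc of radius $\kappa/4$ at the bottom of the rectangle. Going up from the point of intersection, we reach $\Sigma$ within distance $L$. So the height of the rectangle is at most $L+\kappa/2$, which is false for large $t$.

\smallskip
\noindent\underline{Step 2:} \emph{some edge has $v(e)<0$.} Fix $t$ as in Step 1, and orient all edges of the decomposition so that $y(e)>0$. Write $g_tq=(\tilde x,\tilde y)$, and cut the cells into triangles by diagonals. For each edge $e$ of the resulting triangulation put
$$w_e:=\tfrac12(\cot\alpha_e+\cot\alpha_e'),$$
where $\alpha_e,\alpha'_e$ are the two angles opposite to $e$. For an added diagonal we have $\alpha_e+\alpha_e'=\pi$, so $w_e=0$. For an edge of the Delaunay decomposition we have $\alpha_e+\alpha_e'<\pi$, so $w_e>0$.

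Let $\xi$ be the closed $1$-form which is constant on each triangle and has periods $v$. For two constant forms $\xi_1,\xi_2$ on a Euclidean triangle, the integral of the inner product $\xi_1\cdot\xi_2$ equals $\frac12\sum_e\cot(\alpha_e)\,\xi_1(e)\,\xi_2(e)$, summed over the three sides. This is the classical cotangent formula. Adding over all triangles,
$$0=\langle\tilde x,v\rangle=\int_Sd\tilde x\wedge\xi=\int_S(d\tilde y\cdot\xi)\,d\tilde x\wedge d\tilde y=\sum_ew_e\,\tilde y(e)\,v(e).$$
The sum effectively runs over the edges of the Delaunay decomposition, where $w_e\,\tilde y(e)>0$. These edges generate $H_1(S,\Sigma;\Z)$, so $v$ does not vanish on all of them. Hence $v(e)<0$ for at least one.
\end{proof}

\section{Proving Theorem 3 -- choosing the next saddle connection}

From now on $\U$, $F$ and $b$ are as in Theorem \ref{thm3}. We say that $q\in\U$ is \textbf{flexible}, with \textbf{witness} $h$, if $h$ is a vertical saddle connection on $q$ and $v(h)\ne0$ for some $v\in V$ which is balanced at $q$.

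For $v\in V$ and a surface $q'=(x',y')\in V\times V$ of area one, the class
\begin{equation}\label{proj}
\boldsymbol{v_{q'}}:=v-\langle v,y'\rangle x'+\langle v,x'\rangle y'\in V
\end{equation}
is balanced at $q'$. It depends continuously on $q'$, and it equals $v$ if $v$ is already balanced at $q'$.

\begin{Lemma}\label{path}
Let $q$ be flexible with witness $h$, let $K\subset\U$ be a compact neighbourhood of $q$, and let $G\subset\U$ be open and dense. Then there are $L>0$ and a continuous path in $K$ such that:
\begin{itemize}
\item the path starts in $G$;
\item it ends at a surface on which $h$ is a vertical saddle connection;
\item every surface on it is flexible and has a vertical saddle connection of length at most $L$.
\end{itemize}
\end{Lemma}
\begin{proof}
By Lemma \ref{split}(a) we may shrink $K$ so that $h$ is a saddle connection with positive vertical period on every surface in $K$. Let $\rho>0$ be the minimum of $\sys$ on $K$. Choose $v\in V$, balanced at $q$, with $v(h)>0$.

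For $q'=(x',y')\in\U$ near $q$, write $v'=v_{q'}$ and consider the two-parameter family
$$q'(\tau,s):=(x'+\tau v'-sy',\ y').$$
All these pairs have area one, and $v'$ is balanced at each of them. A class $k$ with $y'(k)>0$ has zero horizontal period at $q'(\tau,s)$ exactly on the line
$$s=\ell_k(\tau):=\frac{x'(k)+\tau\,v'(k)}{y'(k)},$$
whose slope has the sign of $v'(k)$. Write $\ell_h(\tau)=\delta+m\tau$. As $q'\to q$ we have $\delta\to0$ and $m\to v(h)/y(h)>0$. So $q$ has an open neighbourhood $N$ such that for all $q'\in N$ we have $m>0$ and
\begin{equation}\label{box}
q'(\tau,s)\in K\qquad\text{whenever }|s|\le|\delta|\text{ and }|\tau|\le|\delta|/m.
\end{equation}

Take $q'\in N\cap G$. Applying a small $u_s$ does not change $v'$, and $v'\ne0$. So by Lemma \ref{signs} we may assume that $q'$ has a vertical saddle connection $h_0$ with $v'(h_0)<0$. If $\delta=0$, the constant path at $q'$ will do. Suppose that $\delta<0$, so that the origin lies above the increasing line $\ell_h$.

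Starting from the origin, move with $\tau$ increasing along the decreasing line $\ell_{h_0}$. Stop when we meet $\ell_h$, or when $h_0$ first fails to be a saddle connection. In the second case, Lemma \ref{split}(b) writes $h_0$ as a sum of at least two vertical saddle connections on the current surface. Since $v'(h_0)<0$, one of the summands $h_1$ has $v'(h_1)<0$. The decreasing line $\ell_{h_1}$ passes through the current point. We continue along it, and repeat.

Until $\ell_h$ is reached, the path satisfies $\tau\ge0$ and $\delta+m\tau\le s\le0$. By (\ref{box}) it therefore stays in $K$. Every vertical saddle connection we meet then has length at least $\rho$, so
$$0<y'(h_{i+1})\le y'(h_i)-\rho.$$
Thus there are only finitely many breaks, and the path reaches $\ell_h$. At each of its points one of the classes $h_i$ is a vertical saddle connection, with $v'(h_i)\ne0$ and with length at most $L:=y'(h_0)$. This includes the last point, where we split once more if necessary.

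If $\delta>0$, run the same procedure with $\tau$ decreasing. The path then satisfies $\tau\le0$ and $0\le s\le\delta+m\tau$, and the rest of the argument is unchanged.
\end{proof}

For $n\in\N$ define
$$\boldsymbol{\Phi_n(q)}:=\sup_{t\ge n}F(q,t).$$
Let $\boldsymbol{Z(K,L)}$ be the set of surfaces in a compact set $K\subset\U$ which have a vertical saddle connection of length at most $L$. By (F1), on this set $\Phi_n$ is the uniform limit of the continuous functions $\max_{n\le t\le n'}F(\cdot,t)$ as $n'\to\infty$. Hence
\begin{equation}\label{Phi}
\text{the restriction of }\Phi_n\text{ to }Z(K,L)\text{ is finite and continuous.}
\end{equation}
A \textbf{window} is an interval $I=(a,a')$ with rational endpoints $0<a<a'<b$.

\begin{Lemma}\label{step}
Let $I=(a,a')$ be a window, and let $q$ be flexible with $\Phi_n(q)<a$. Then every neighbourhood of $q$ contains a flexible $q'$ with $\Phi_n(q')\in I$.
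\end{Lemma}
\begin{proof}
Let $h$ be a witness for $q$. By (\ref{Phi}), the given neighbourhood contains a compact neighbourhood $K$ of $q$ such that $\Phi_n<a$ at all points of $K$ where $h$ is a vertical saddle connection. The set $G=\{\Phi_n>a'\}$ is open because $F$ is continuous, and dense by (F2).

The path given by Lemma \ref{path} lies in some $Z(K,L)$, so $\Phi_n$ is continuous along it. It is larger than $a'$ at the start and smaller than $a$ at the end. So it takes a value in $I$ at some point of the path, and all points of the path are flexible.
\end{proof}

\section{Proving Theorem 3 -- running the induction on one surface}\label{sec5}

Lemma \ref{step} moves the surface in two parameters. We now show that for generic $q$, moving along the single line $s\mapsto u_sq$ is enough.

For a class $h$ and $q=(x,y)\in\U$ with $y(h)>0$, put
$$\boldsymbol{s_h(q)}:=-x(h)/y(h),\qquad\boldsymbol{p_h(q)}:=u_{s_h(q)}\,q.$$
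Let $\boldsymbol{O_h}$ be the set of those $q$ for which $p_h(q)$ lies in $\U$ and is flexible with witness $h$. This set is open, by Lemma \ref{split}(a) and (\ref{proj}). The map $p_h$ is continuous on $O_h$ and locally takes values in a set $Z(K,L)$. So $\Phi_n\circ p_h$ is continuous on $O_h$, by (\ref{Phi}).

\begin{Lemma}\label{line}
There is a residual set $\mathcal R\subset\U$ with the following property. Let $q\in\mathcal R$, let $n\in\N$, and let $I=(a,a')$ be a window. If $u_sq$ is flexible and $\Phi_n(u_sq)<a$, then $s$ is a limit of numbers $s'$ such that $u_{s'}q$ is flexible and $\Phi_n(u_{s'}q)\in I$.
\end{Lemma}
\begin{proof}
Given $h$, $n$, $I$ and $j\in\N$, define
\begin{align*}
A&:=\{q\in O_h\mid\Phi_n(p_h(q))<a\},\\
B&:=\bigcup_{h'}\big\{q\in A\cap O_{h'}\ \big|\ |s_{h'}(q)-s_h(q)|<1/j\ \text{ and }\ \Phi_n(p_{h'}(q))\in I\big\}.
\end{align*}
Both sets are open. We claim that $B$ is dense in $A$.

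Let $q\in A$ and $s=s_h(q)$. By Lemma \ref{step} there are flexible surfaces $q'_i\to u_sq$ with $\Phi_n(q'_i)\in I$. Let $h_i$ be a witness for $q_i'$, and put $q_i=u_{-s}q_i'$. Then $q_i\to q$, so for large $i$ we have $q_i\in A$. We also have $s_{h_i}(q_i)=s$ and $p_{h_i}(q_i)=q_i'$, while $s_h(q_i)\to s$. Hence $q_i\in B$ for large $i$, which proves the claim.

So $A\setminus B$ is nowhere dense. Let $\mathcal R$ be the complement of the union of these sets over the countably many choices of $h,n,I,j$. If $q\in\mathcal R$ and $s$ is as in the statement, let $h$ be a witness for $u_sq$. Then $s=s_h(q)$ and $q\in A$. Hence $q\in B$ for every $j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal R$ be as in Lemma \ref{line}, and fix $q\in\mathcal R$, the interval $J$ and the intervals $I_k$. After shrinking them, we may assume that $J$ is bounded and that each $I_k=(a_k,a_k')$ is a window. We construct open intervals $J=J_0\supset J_1\supset\cdots$, numbers $s_k\in J_k$ and integers $t_0<t_1<\cdots$ such that for all $k\ge0$:
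\begin{enumerate}[(3.1)]
\item $u_{s_k}q$ is flexible and $\Phi_{t_k}(u_{s_k}q)<a_k$;
\item $\overline{J_{k+1}}\subset J_k$;
\item $\max_{t_k\le t\le t_{k+1}}F(u_sq,t)\in I_k$ for all $s\in J_{k+1}$.
\end{enumerate}

\noindent\underline{Base:} Since $\dim V\ge3$, some non-zero $v\in V$ is balanced at $q$. By Lemma \ref{signs} there is $s_0\in J$ such that $u_{s_0}q$ is flexible. By (F1) we can choose $t_0$ so that (3.1) holds.

\smallskip
\noindent\underline{Step:} Suppose that $J_k,s_k,t_k$ are given and satisfy (3.1). By Lemma \ref{line}, there are numbers $s'\in J_k$ arbitrarily close to $s_k$ for which $u_{s'}q$ is flexible and $\Phi_{t_k}(u_{s'}q)\in I_k$. None of them equals $s_k$, by (3.1), so there are infinitely many. Let $s_{k+1}$ be one of them. By (F1), choose $t_{k+1}>t_k$ with
$$\Phi_{t_{k+1}}(u_{s_{k+1}}q)<\min(a_k,a_{k+1}).$$
This gives (3.1) for $k+1$. It also shows that
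$$\max_{t_k\le t\le t_{k+1}}F(u_{s_{k+1}}q,t)=\Phi_{t_k}(u_{s_{k+1}}q)\in I_k.$$
The maximum over $[t_k,t_{k+1}]$ is continuous in $s$. So (3.2) and (3.3) hold for every sufficiently short interval $J_{k+1}$ around $s_{k+1}$.

\smallskip
By (3.2) the intersection $\bigcap_kJ_k$ is non-empty, and by (3.3) each of its points satisfies (\ref{peaks}). At every step we can make two choices of $s_{k+1}$ with disjoint intervals $J_{k+1}$. This produces continuum many $s\in J$ satisfying (\ref{peaks}). Only countably many of the surfaces $u_sq$ have a vertical saddle connection, and we discard those.
\end{proof}

\end{document}
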